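\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Newt}{\mathrm{Newt}}

\begin{document}

\title[Log-concavity of Kostka--Macdonald coefficients]{Twisted determinantal varieties and log-concavity of Kostka--Macdonald coefficients}
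\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize modified Macdonald polynomials, with both parameters present, as equivariant classes of irreducible varieties. The indexing partition is concave, and the parameters $q,t$ are powers of a prime subject to a genericity condition. The variety consists of singular matrices over a truncated polynomial ring whose two variables act on scalars by Frobenius maps. The Kostka--Macdonald coefficients thereby become intersection numbers, and the Hodge index theorem shows that they are log-concave in root directions. We also deduce that these Macdonald polynomials are dually Lorentzian, and that the Newton polygons of their Schur coefficients are concave with respect to Minkowski sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric functions $P_\mu(X;q,t)$ of Macdonald \cite{Mac95} have a \newword{modified form} $\Ht_\mu(X;q,t)$, introduced by Garsia and Haiman \cite{GH93}, whose Schur expansion
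\[ \Ht_\mu(X;q,t)=\sum_\lambda \Kt_{\lambda,\mu}(q,t)\,s_\lambda(X) \]
defines the \newword{Kostka--Macdonald coefficients}. Haiman \cite{Hai01} used the Hilbert scheme of points in the plane to show that $\Kt_{\lambda,\mu}(q,t)\in\mathbb{N}[q,t]$. Haglund, Haiman and Loehr \cite{HHL05} found a formula for the monomial expansion, and Mellit \cite{Mel20} recovered $\Ht_\mu$ from point counts over the field with $q$ elements.

Much more is known once a parameter is removed. Assaf and Gonz\'alez \cite{AG19} built Demazure crystals for the nonsymmetric Macdonald polynomials at $t=0$, and from these they read off the Kostka--Foulkes polynomials as generating functions of highest weight elements. They close by pointing to the two-parameter case, where positivity appears only after a plethystic substitution, and they suggest looking at other natural values of $t$. Our proposal is to take both $q$ and $t$ to be powers of a prime. At these values we obtain a geometric model for $\Ht_\mu$ whose construction involves no plethysm and which yields inequalities stronger than positivity.

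The inequalities are of log-concavity type. Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS22} proved that Kostka numbers are log-concave in root directions, by showing that normalized Schur polynomials are Lorentzian in the sense of Br\"and\'en and Huh \cite{BH20}. Their theorem has recently been extended to skew Schur polynomials \cite{ND26,Zha26} and to Demazure characters \cite{NW26}. Classes of irreducible varieties are a general source of such inequalities \cite{Alu24,CLM24}, and Deligne--Lusztig varieties play this role for $q$-analogs of mixed Eulerian numbers; see \cite{Liu26}. Log-concavity is not preserved by sums, so positive formulas such as those above do not imply it. We are not aware of earlier log-concavity results for the two-parameter coefficients.
\smallskip

Let $\kk$ be an algebraically closed field of characteristic $p$, and let $q,t\in p^{\mathbb{Z}}$. Adjoin to $\kk$ two commuting variables with $\sigma c=c^q\sigma$ and $\tau c=c^t\tau$ for $c\in\kk$. Let $A_\mu$ be the quotient by the monomials outside the diagram of $\mu$, and let $Z_N$ be the closure of the set of $N\times N$ matrices over $A_\mu$ whose cokernel is free of rank one. We call $\mu$ \newword{concave} if none of its cells lies in the convex hull of the cells outside $\mu$. Hooks, staircases and partitions cut out by a line are examples. We call $(q,t)$ \newword{$n$-generic} if $q^u\neq t^v$ for all integers $u,v\geq0$ with $1\leq u+v\leq n$. Our main result is Theorem~\ref{thm:main}.

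\begin{theorem*}
Let $\mu$ be a concave partition of $n$, and let $q,t\in p^{\mathbb{Z}}$ be $n$-generic. Then $Z_N$ is irreducible of codimension $n$, and its class in the $\GL_N\times\GL_N$-equivariant Chow ring is an explicit power of $p$ times
\[ \Ht_\mu[x_1+\cdots+x_N-y_1-\cdots-y_N;q,t]. \]
\end{theorem*}

We identify the class by Rim\'anyi's method of restriction equations \cite{Rim01}, using a characterization of $\Ht_\mu$ adapted from Sergeev and Veselov \cite{SV09}. As $A_\mu$ is not commutative, there is no determinant with which to test membership in $Z_N$. We use instead the growth rate of cokernels. This idea is modeled on the specialization theorem for Newton polygons \cite{Kat79} and on Oort's noncommutative Cayley--Hamilton theorem \cite{Oor00}. The computation of classes of strata in characteristic $p$ by Ekedahl and van der Geer \cite{EG09} is a further precedent.

The theorem gives a short proof that $\Kt_{\lambda,\mu}(q,t)\geq0$ at these parameters. Because $Z_N$ is irreducible, it also lets us apply the Hodge index theorem. The outcome is Theorem~\ref{thm:kostka}, which contains the following.

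\begin{theorem*}
With the same hypotheses, whenever $\lambda\pm(\ee_i-\ee_j)$ are partitions of $n$, we have
\[ \Kt_{\lambda,\mu}(q,t)^2\ \geq\ \Kt_{\lambda+\ee_i-\ee_j,\mu}(q,t)\ \Kt_{\lambda-\ee_i+\ee_j,\mu}(q,t). \]
The same holds with columns in place of rows. Moreover, $\Ht_\mu(x_1,\ldots,x_N;q,t)$ is dually Lorentzian.
\end{theorem*}

Letting the prime vary, we obtain in Corollary~\ref{cor:newton} a statement about the polynomials themselves.

\begin{theorem*}
For $\mu$ concave and $\lambda\pm(\ee_i-\ee_j)$ partitions of $|\mu|$, the Newton polygons satisfy
\[ \Newt(\Kt_{\lambda+\ee_i-\ee_j,\mu})+\Newt(\Kt_{\lambda-\ee_i+\ee_j,\mu})\ \subseteq\ 2\,\Newt(\Kt_{\lambda,\mu}). \]
\end{theorem*}

One would like the inequalities for every $\mu$ and all real $q,t\geq0$, and we do not prove this. The variety $Z_N$ exists for every $\mu$, but our identification of its class needs concavity, as the appendix shows. For arbitrary $\mu$ we obtain the inequalities only on the curve $qt=1$, in Proposition~\ref{prop:curve}.

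\section{Macdonald polynomials}

In \S\ref{sec:sym} we collect the identities that we need from \cite{Mac95}. In \S\ref{sec:vanish} we characterize $\Ht_\mu$ by one vanishing condition for each cell of $\mu$. In \S\ref{sec:concave} we describe the partitions for which we can verify these conditions geometrically.

\subsection{Symmetric functions}\label{sec:sym}

We identify a partition $\mu$ with its set of \newword{cells} $\{(i,j)\in\mathbb{N}^2 \mid i<\mu_{j+1}\}$, so that the corner cell is $(0,0)$. We write $\mu'$ for the conjugate and set $n(\mu)=\sum_{(i,j)\in\mu}j$. Let $\Lambda^n$ be the space of symmetric functions of degree $n$ over $\mathbb{Q}$. Square brackets denote plethystic substitution. The parameters $q,t$ are treated as variables inside the brackets and are specialized afterwards, so that $p_r[(q-1)y]=(q^r-1)y^r$.

In terms of Macdonald's integral form $J_\mu$, the modified polynomial is
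\begin{equation}\label{e:def}
\Ht_\mu(X;q,t)=t^{n(\mu)}J_\mu\!\left[X/(1-t^{-1});q,t^{-1}\right].
\end{equation}
Thus $\Kt_{\lambda,\mu}(q,t)=t^{n(\mu)}K_{\lambda,\mu}(q,t^{-1})$ in the notation of \cite{Mac95,AG19}. In this normalization, \cite{Mac95}(VI.8.8, 8.14, 8.15) read
\begin{align}
\Ht_\mu[x-y;q,t]&=\textstyle\prod_{(i,j)\in\mu}(x-q^it^jy),\label{e:hook}\\
\Kt_{\lambda',\mu}(q,t)&=q^{n(\mu')}t^{n(\mu)}\Kt_{\lambda,\mu}(q^{-1},t^{-1}),\label{e:omega}\\
\Ht_{\mu'}(X;q,t)&=\Ht_\mu(X;t,q).\label{e:swap}
\end{align}

\subsection{A characterization by vanishing}\label{sec:vanish}

For $(i,j)\in\mathbb{N}^2$ and $F\in\Lambda^n$, set
\[ \ev_{i,j}F=F\big[(q-1)(y_1+\cdots+y_i)+(t-1)(z_1+\cdots+z_j)\big]. \]
Sergeev and Veselov \cite{SV09} determined the kernel of this map for non-special parameters. Two powers of the same prime may well be special in their sense, so we give the leading term argument in the form that we need.

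\begin{proposition}\label{prop:vanish}
Let $q,t$ be $n$-generic positive rational numbers, and let $\mu$ be a partition of $n$. If $F\in\Lambda^n$ satisfies $\ev_{i,j}F=0$ for every cell $(i,j)\in\mu$, then $F$ is a scalar multiple of $\Ht_\mu(X;q,t)$.
\end{proposition}

\begin{proof}
Put $s=t^{-1}$. For shapes of size at most $n$ and parameters $(q,s)$ or $(s,q)$, consider the ratios $J_\nu/P_\nu$ and $Q_\nu/P_\nu$ and the weights $\psi_T$ in the tableau formula \cite{Mac95}(VI.7.13$'$). Each is a product of factors $(1-q^us^v)^{\pm1}$ with $u,v\geq0$ and $1\leq u+v\leq n$, and so is finite and nonzero. The substitution in \eqref{e:def} is invertible on $\Lambda^n$ for the same reason. Hence the $\Ht_\nu$ with $|\nu|=n$ form a basis of $\Lambda^n$.

Macdonald duality \cite{Mac95}(VI.5.1) gives $P_\kappa[(q-1)Y/(1-s);q,s]=(-1)^{|\kappa|}Q_{\kappa'}(Y;s,q)$. Therefore $\ev_{i,j}\Ht_\nu$ is a nonzero multiple of
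\begin{equation}\label{e:super}
\sum_{\kappa\subseteq\nu}(-1)^{|\kappa|}\,P_{\nu/\kappa}(tz_1,\ldots,tz_j;q,s)\,Q_{\kappa'}(y_1,\ldots,y_i;s,q).
\end{equation}
A term vanishes unless $\kappa_1\leq i$ and every column of $\nu/\kappa$ has at most $j$ cells. The second condition says that $\kappa$ contains $\bar\nu=(\nu_{j+1},\nu_{j+2},\ldots)$. So \eqref{e:super} is zero if $(i,j)\in\nu$.

Suppose that $(i,j)\notin\nu$. Order monomials first by total degree in $z$, and then lexicographically with $z_1>\cdots>z_j>y_1>\cdots>y_i$. The part of \eqref{e:super} of highest degree in $z$ is the term $\kappa=\bar\nu$. Column $c$ of $\nu/\bar\nu$ has $\min(j,\nu'_c)$ cells. Filling each column with $1,2,3,\ldots$ gives the unique semistandard tableau of lexicographically largest weight, and this weight is $(\nu_1,\ldots,\nu_j)$. Thus the leading monomial of \eqref{e:super} is $z_1^{\nu_1}\cdots z_j^{\nu_j}y^{\bar\nu'}$, which determines $\nu$. Consequently, the polynomials $\ev_{i,j}\Ht_\nu$ with $(i,j)\notin\nu$ are linearly independent.

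It follows that if $\Ht_\nu$ occurs in $F$, then $\nu$ contains every cell of $\mu$. As $|\nu|=|\mu|$, this forces $\nu=\mu$.
\end{proof}

\subsection{Concave partitions}\label{sec:concave}

\begin{definition}
A partition $\mu$ is \newword{concave} if it is disjoint from the convex hull of $\mathbb{N}^2\setminus\mu$ in $\mathbb{R}^2$.
\end{definition}

Equivalently, the monomial ideal determined by $\mu$ is integrally closed. In addition to the examples in the introduction, $\mu$ is concave whenever the differences $\mu_r-\mu_{r+1}$ weakly decrease. The smallest partition that is not concave is $(2,2)$.

\begin{lemma}\label{lem:separate}
If $\mu$ is concave and $(i,j)\in\mu$, then there are positive integers $\alpha,\beta,\gamma$ such that
\[ \alpha i+\beta j<\gamma\leq\alpha i'+\beta j'\qquad\text{for all }(i',j')\in\mathbb{N}^2\setminus\mu. \]
\end{lemma}

\begin{proof}
Let $C$ be the finite set of minimal elements of $\mathbb{N}^2\setminus\mu$. The convex hull in question is the closed set $\mathrm{conv}(C)+\mathbb{R}_{\geq0}^2$. So some linear form with nonnegative coefficients is strictly smaller at $(i,j)$ than at each point of $C$. Perturb its coefficients to be positive and rational, and clear denominators.
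\end{proof}

\section{Equivariant classes for the general linear group}

From now on, $\kk$ is an algebraically closed field of characteristic $p$, and $\GL_N=\GL_N(\kk)$. In \S\ref{sec:classes} we recall the class of an invariant subvariety. In \S\ref{sec:real} we single out the representations in which such classes are positive. In \S\ref{sec:hodge} we derive the inequalities forced by irreducibility. The methods of this section are standard in spirit; compare \cite{FL83,PW07} for positivity and \cite{HMMS22,CLM24} for log-concavity.

\subsection{Classes of invariant subvarieties}\label{sec:classes}

Let $V$ be a representation of a torus $T$. A $T$-stable closed subvariety $Z\subseteq V$ of codimension $n$ has a class $[Z]$ in the equivariant Chow ring of $V$. This class is a homogeneous polynomial of degree $n$ in the characters of $T$. We use the following properties; see \cite{EG98,AF24}.
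\begin{enumerate}
\item[(C1)] The class of the origin is the product of the weights of $V$.
\item[(C2)] Classes are compatible with flat equivariant pullback and with restriction along a homomorphism of tori $S\to T$.
\item[(C3)] If $S$ fixes a point of $V\setminus Z$, then the restriction of $[Z]$ to $S$ is zero.
\item[(C4)] Suppose that $\GL_N$ acts linearly on $V$, preserves $Z$, and has $T$ as its diagonal torus. Then $[Z]$ is symmetric. If $\mathcal{E}$ is a rank $N$ bundle on a smooth variety and $\mathcal{Z}\subseteq\mathcal{V}$ are the associated bundles with fibers $Z\subseteq V$, then the class of $\mathcal{Z}$ is $[Z]$ evaluated at the Chern roots of $\mathcal{E}$.
\end{enumerate}

\subsection{Realizable polynomials}\label{sec:real}

For $e\in p^{\mathbb{N}}$, the \newword{Frobenius twist} $(\kk^N)^{(e)}$ is the representation in which $g\in\GL_N$ acts by the matrix $(g_{ab}^e)$.

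\begin{definition}
A symmetric polynomial $f(x_1,\ldots,x_N)$ is \newword{realizable} if it is a positive multiple of $[Z]$ for an irreducible, closed, $\GL_N$-stable subvariety $Z$ of a finite direct sum of Frobenius twists of $\kk^N$.
\end{definition}

\begin{lemma}\label{lem:generic}
Let $f$ be realizable of degree $n$, and let $\mathcal{E}$ be a globally generated bundle of rank $N$ on a smooth irreducible projective variety $W$. Either $f(\mathcal{E})$ is numerically trivial, or there are an algebraically closed field $K\supseteq\kk$, an irreducible subvariety $Y\subseteq W_K$ of codimension $n$, and a constant $c>0$ such that
\[ \int_Wf(\mathcal{E})\,\eta=c\int_Y\eta\qquad\text{for every Chow class $\eta$ on $W$ of degree }\dim W-n. \]
\end{lemma}

\begin{proof}
We may assume that $f=[Z]$. The bundle $\mathcal{V}$ of (C4) is a sum of Frobenius pullbacks of $\mathcal{E}$, so it is globally generated. Let $H$ be its space of global sections. The evaluation map $W\times H\to\mathcal{V}$ is a surjection of vector bundles, hence is locally a product with an affine space. Since $\mathcal{Z}$ is integral, its preimage $\mathcal{Y}\subseteq W\times H$ is integral of codimension $n$, and the class of $\mathcal{Y}$ is the pullback of $f(\mathcal{E})$.

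Let $L$ be the function field of $H$ and $K$ its algebraic closure. The generic fiber $\mathcal{Y}_L\subseteq W_L$ has class $f(\mathcal{E})$, and it is either empty or integral of codimension $n$. In the second case, $\mathrm{Aut}(K/L)$ permutes the irreducible components of $\mathcal{Y}_K$ transitively. They therefore have equal degrees against any class defined over $\kk$, and we take $Y$ to be one of them.
\end{proof}

\subsection{The Hodge index inequalities}\label{sec:hodge}

Let $\ee_1,\ldots,\ee_N$ be the standard basis of $\mathbb{Z}^N$, and let $\delta=(N-1,\ldots,1,0)$. For $f$ symmetric and $\xi\in\mathbb{Z}^N$, define
\begin{equation}\label{e:coef}
c_\xi(f)=[x^{\xi+\delta}]\ f(x)\prod_{i<j}(x_i-x_j).
\end{equation}
If $\xi$ is a partition, then this is the coefficient of $s_\xi$ in $f$. In general it is zero or, up to sign, a Schur coefficient. Following \cite{RSW23}, we call $f=\sum_\xi m_\xi x^\xi$ of degree $n$ \newword{dually Lorentzian} if
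\begin{equation}\label{e:dual}
\sum_\xi m_\xi\prod_{i=1}^N\frac{u_i^{\,n-\xi_i}}{(n-\xi_i)!}
\end{equation}
is Lorentzian. This implies $m_\xi^2\geq m_{\xi+\ee_i-\ee_j}m_{\xi-\ee_i+\ee_j}$, by \cite{BH20}(Proposition~4.4).

\begin{theorem}\label{thm:hodge}
Let $f(x_1,\ldots,x_N)$ be a limit of realizable polynomials of degree $n$. With all partitions having at most $N$ parts, the following hold.
\begin{enumerate}
\item For every partition $\lambda$ of $n$, we have $c_\lambda(f)\geq0$.
\item For every partition $\kappa$ of $n+2$, the matrix $\big(c_{\kappa-\ee_i-\ee_j}(f)\big)_{i,j=1}^N$ has at most one positive eigenvalue.
\item If $\lambda^\pm=\lambda\pm(\ee_i-\ee_j)$ are partitions of $n$, then $c_\lambda(f)^2\geq c_{\lambda^+}(f)\,c_{\lambda^-}(f)$.
\item The polynomial $f$ is dually Lorentzian.
\end{enumerate}
\end{theorem}

\begin{proof}
All four conditions are closed, so we may assume that $f$ is realizable.

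For a partition $\kappa$, set $d_i=\kappa_i+N-i+1$. Following Kempf and Laksov \cite{KL74}, let $W_\kappa$ be the variety of flags $0=U_{N+1}\subset U_N\subset\cdots\subset U_1$ with $\dim U_i=N-i+1$ and $U_i\subseteq\kk^{d_i}$. It is a tower of projective bundles of total dimension $|\kappa|$, in which $U_i/U_{i+1}$ is a line in the bundle $\kk^{d_i}/U_{i+1}$ of rank $\kappa_i+1$. The bundle $\mathcal{E}=U_1^*$ is globally generated, with Chern roots $z_i=c_1((U_i/U_{i+1})^*)$. The $i$th projective bundle pushes $z_i^a$ forward to $c_{a-\kappa_i}(U_{i+1})$, which is the coefficient of $z_i^{d_i-1}$ in $z_i^a\prod_{j>i}(z_i-z_j)$. Pushing forward for $i=1,\ldots,N$ in turn, we find
\begin{equation}\label{e:push}
\int_{W_\kappa}f(\mathcal{E})\,z^\xi=c_{\kappa-\xi}(f)\qquad\text{for }\xi\in\mathbb{N}^N\text{ with }|\xi|=|\kappa|-n.
\end{equation}

Now apply Lemma~\ref{lem:generic}. In each case there is nothing to prove if $f(\mathcal{E})$ is numerically trivial. For $\kappa=\lambda$, the variety $Y$ is a point, which gives (1). For $|\kappa|=n+2$, it is an irreducible projective surface, and the matrix in (2) is a positive multiple of $\big(\int_Yz_iz_j\big)$. The Hodge index theorem on a resolution of $Y$ gives (2). Note that this theorem applies to arbitrary divisors, so the $z_i$ need not be nef.

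For (3), assume $i\neq j$ and take $\kappa=\lambda+\ee_i+\ee_j$. This is the coordinatewise maximum of $\lambda^+$ and $\lambda^-$, so it is a partition. The principal submatrix on $\{i,j\}$ has diagonal entries $c_{\lambda^-}(f),c_{\lambda^+}(f)\geq0$ and off-diagonal entry $c_\lambda(f)$. By (2) it is not positive definite, so its determinant is at most zero.

For (4), take $W=(\mathbb{P}^n)^N$ and let $\mathcal{E}$ be the sum of the $N$ hyperplane bundles, with classes $h_i$. Then \eqref{e:dual} is a positive multiple of $\int_Y(u_1h_1+\cdots+u_Nh_N)^{\dim Y}$. The volume polynomial of nef divisors on an irreducible projective variety is Lorentzian, by \cite{BH20}(Theorem~4.6).
\end{proof}

\section{Twisted determinantal varieties}

Fix $q,t\in p^{\mathbb{Z}}$ and a partition $\mu$ of $n\geq1$. In \S\ref{sec:rings} we define the ring $A_\mu$ and make it into a variety. In \S\ref{sec:singular} we show that the classes of the varieties $Z_N$ come from a single symmetric function. In \S\ref{sec:identify} we identify this function when $\mu$ is concave.

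\subsection{Rings with two Frobenius operators}\label{sec:rings}

Since $\kk$ is perfect, $c\mapsto c^w$ is an automorphism of $\kk$ for every $w\in p^{\mathbb{Z}}$. For a monomial $m=\sigma^i\tau^j$ in two commuting variables, set $w(m)=q^it^j$.

\begin{definition}
The ring $A=A_\mu$ is the left $\kk$-vector space with basis $\{\sigma^i\tau^j\mid(i,j)\in\mu\}$ and product
\[ (c\,m)(c'm')=c\,(c')^{w(m)}\,mm', \]
where monomials outside $\mu$ are set to zero.
\end{definition}

This is a local ring. Its maximal ideal $\mathfrak{m}$ is spanned by the monomials other than $1$ and is nilpotent.

Because $q$ or $t$ may be less than $1$, we must choose coordinates with some care. Fix $r\in p^{\mathbb{N}}$ such that $rq$ and $rt$ are integers, and set $e(\sigma^i\tau^j)=r^{i+j}$. When $q,t\geq1$, we can take $r=1$. We identify $A$ with affine $n$-space by giving $\sum c_mm$ the coordinates $\hat c_m=c_m^{e(m)}$.

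Addition is then coordinatewise. The coordinate at $m''$ of the product of $\sum c_mm$ and $\sum d_mm$ is
\[ \sum_{mm'=m''}\hat c_m^{\ e(m')}\ \hat d_{m'}^{\ e(m)w(m)}. \]
All exponents here are positive integers, so multiplication is a morphism of varieties. So is inversion on the open set $A^\times$, because the geometric series of an element of $\mathfrak{m}$ terminates.

Let $V_N=\Mat_N(A)$, with $(g,h)\in\GL_N\times\GL_N$ acting by $B\mapsto gBh^{-1}$. This action is linear in our coordinates. Write $x_a$ and $y_b$ for the standard characters of the two diagonal tori. The coordinate line for the monomial $m$ in position $(a,b)$ has weight
\begin{equation}\label{e:weight}
e(m)\big(x_a-w(m)\,y_b\big).
\end{equation}
As a representation of the first factor, $V_N$ is the direct sum over $m$ of $N$ copies of $(\kk^N)^{(e(m))}$.

\subsection{Singular matrices}\label{sec:singular}

For $B\in V_N$, let $\coker(B)=A^N/A^NB$, a quotient of the left module of row vectors. Call two matrices \newword{equivalent} if they differ by left and right multiplication by elements of $\GL_N(A)$.

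\begin{definition}
Let $O_N\subseteq V_N$ be the equivalence class of $\diag(0,1,\ldots,1)$. The \newword{twisted determinantal variety} $Z_N$ is the closure of $O_N$.
\end{definition}

By Gaussian elimination over the local ring $A$, every matrix is equivalent to $\diag(C,1,\ldots,1)$ for a square matrix $C$ with entries in $\mathfrak{m}$. The size of $C$ is the minimal number of generators of the cokernel. Also, $A/Af\cong A$ forces $f=0$, by dimension. Hence
\begin{equation}\label{e:coker}
O_N=\{B\in V_N\mid\coker(B)\cong A\}.
\end{equation}

Set $e_\mu=\prod_me(m)=r^{n(\mu)+n(\mu')}$, and write $X_N=x_1+\cdots+x_N$ and $Y_N=y_1+\cdots+y_N$.

\begin{proposition}\label{prop:stable}
The variety $Z_N$ is irreducible of codimension $n$. There is a unique $G_\mu\in\Lambda^n$ such that
\[ [Z_N]=e_\mu\,G_\mu[X_N-Y_N]\qquad\text{for all }N\geq1. \]
Moreover, $G_\mu[x-y]=\prod_{(i,j)\in\mu}(x-q^it^jy)$, and each $G_\mu(x_1,\ldots,x_N)$ is realizable.
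\end{proposition}

\begin{proof}
The group $\GL_N(A)$ is open in $V_N$, and $O_N$ is an image of $\GL_N(A)^2$. So $Z_N$ is irreducible. For $N=1$ it is the origin. Then (C1) and \eqref{e:weight} give $[Z_1]=e_\mu\prod_{(i,j)\in\mu}(x_1-q^it^jy_1)$.

Let $N\geq2$, and let $U\subseteq V_N$ be the open set on which the $(N,N)$ entry is a unit. The map
\[ (C,u,v,d)\longmapsto\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}C&0\\0&d\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix} \]
is an isomorphism of varieties from $V_{N-1}\times A^{N-1}\times A^{N-1}\times A^\times$ to $U$, since its inverse uses only ring operations and the inversion of $d$. The resulting projection $\pi:U\to V_{N-1}$ is smooth and torus equivariant, and it preserves cokernels up to isomorphism. By \eqref{e:coker}, we have $O_N\cap U=\pi^{-1}(O_{N-1})$. Taking closures gives $Z_N\cap U=\pi^{-1}(Z_{N-1})$. So $Z_N$ has codimension $n$, by induction.

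The section $C\mapsto\diag(C,1)$ of $\pi$ is equivariant for the subtorus $x_N=y_N$. By (C2), the restriction of $[Z_N]$ to $U$ is $\pi^*[Z_{N-1}]$. Pulling back along the section yields
\begin{equation}\label{e:cancel}
[Z_N]\big|_{x_N=y_N}=[Z_{N-1}].
\end{equation}
Thus $[Z_N]$ is symmetric in $x$ and in $y$ separately, and the substitution $x_N=y_N$ makes it independent of that variable. By Stembridge's theorem \cite{Ste85}, any such polynomial is a polynomial in the $p_l[X_N-Y_N]$. So $[Z_N]=e_\mu G^{(N)}[X_N-Y_N]$ for some $G^{(N)}\in\Lambda^n$. Setting $y=0$ shows that $G^{(N)}$ is unique for $N\geq n$. By \eqref{e:cancel}, it is the same for all $N\geq n$ and also serves for smaller $N$.

Finally, setting $y=0$ amounts to forgetting the second copy of $\GL_N$, so $G_\mu(x_1,\ldots,x_N)$ is realizable.
\end{proof}

\subsection{Macdonald property}\label{sec:identify}

For $(i,j)\in\mathbb{N}^2$ and $N=i+j+1$, consider the matrix
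\[ B_{i,j}=\diag(\underbrace{\sigma,\ldots,\sigma}_{i},\underbrace{\tau,\ldots,\tau}_{j},1). \]
Over a commutative ring, its determinant $\sigma^i\tau^j$ would show that it lies outside $Z_N$ whenever $(i,j)\in\mu$. The next lemma replaces that argument.

\begin{lemma}\label{lem:avoid}
If $\mu$ is concave and $(i,j)\in\mu$, then $B_{i,j}\notin Z_N$.
\end{lemma}

\begin{proof}
Take $\alpha,\beta,\gamma$ from Lemma~\ref{lem:separate}, and grade monomials by $\deg\sigma=\alpha$ and $\deg\tau=\beta$. For an integer $D$, the monomials of degree less than $D$ form a partition $\nu(D)$. Write $d(D)$ for its size, so that $d(D)\sim D^2/(2\alpha\beta)$ as $D\to\infty$. Let $D$ be large enough that $\nu(D)\supseteq\mu$. Set $A'=A_{\nu(D)}$, with coordinates defined by the same $r$. Then the reduction map $\rho:\Mat_N(A')\to\Mat_N(A)$ is a coordinate projection. We claim that
\begin{equation}\label{e:growth}
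\dim_\kk\coker(B')\geq d(D)-d(D-\gamma)\qquad\text{for all }B'\in\rho^{-1}(Z_N).
\end{equation}

First let $\rho(B')\in O_N$. Invertible matrices over $A$ lift to invertible matrices over $A'$, so we may assume that $\rho(B')=\diag(0,1,\ldots,1)$. Eliminating with the invertible lower right block, we see that $B'$ is equivalent to $\diag(f,1,\ldots,1)$ with $f$ in the kernel of $A'\to A$. Every monomial of $f$ lies outside $\mu$, and so has degree at least $\gamma$. Hence $mf=0$ whenever $\deg m\geq D-\gamma$, which gives $\dim_\kk A'f\leq d(D-\gamma)$. This proves the inequality on $\rho^{-1}(O_N)$.

Next, the inequality is a closed condition on $B'$. Indeed, right multiplication by $B'$ is linear for the left action of $\kk$. In the monomial basis, each entry of its matrix is zero or a coordinate of $B'$ raised to a fixed exponent in $p^{\mathbb{Z}}$. Applying a high power of Frobenius to all entries makes them regular functions and does not change the rank. As $\rho^{-1}(O_N)$ is dense in $\rho^{-1}(Z_N)$, the claim follows.

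Now suppose that $B_{i,j}\in Z_N$, and apply \eqref{e:growth} to the same diagonal matrix over $A'$. Since $\dim_\kk A'\sigma=d(D-\alpha)$ and $\dim_\kk A'\tau=d(D-\beta)$, we obtain
\[ i\big(d(D)-d(D-\alpha)\big)+j\big(d(D)-d(D-\beta)\big)\geq d(D)-d(D-\gamma) \]
for all sufficiently large $D$. Sum these inequalities up to $D=M$. For a fixed positive integer $c$, the sum of $d(D)-d(D-c)$ telescopes to $d(M)+\cdots+d(M-c+1)$ minus a constant, and this is asymptotic to $c\,d(M)$. Dividing by $d(M)$ and letting $M\to\infty$ gives $\alpha i+\beta j\geq\gamma$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mu$ be a concave partition of $n$, and let $q,t\in p^{\mathbb{Z}}$ be $n$-generic. Then for all $N\geq1$,
\[ [Z_N]=e_\mu\,\Ht_\mu[X_N-Y_N;q,t]. \]
In particular, $\Ht_\mu(x_1,\ldots,x_N;q,t)$ is realizable.
\end{theorem}

\begin{proof}
We must show that $G_\mu=\Ht_\mu$. Let $(i,j)\in\mu$ and $N=i+j+1$, and let $m_1,\ldots,m_N$ be the diagonal monomials of $B_{i,j}$. Map $S=(\kk^\times)^N$ to the diagonal torus of $\GL_N\times\GL_N$ by sending $u$ to the pair $(g,h)$ with
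\[ g_a=u_a^{\,rw(m_a)},\qquad h_a=u_a^{\,r}. \]
Then $g_am_ah_a^{-1}=m_a$, so $S$ fixes $B_{i,j}$. By Lemma~\ref{lem:avoid} and (C3), the polynomial $[Z_N]$ vanishes when $x_a=w(m_a)y_a$ for all $a$. This substitution turns $X_N-Y_N$ into
\[ (q-1)(y_1+\cdots+y_i)+(t-1)(y_{i+1}+\cdots+y_{i+j}). \]
So $\ev_{i,j}G_\mu=0$ for every cell of $\mu$. By Proposition~\ref{prop:vanish}, $G_\mu$ is a scalar multiple of $\Ht_\mu$. Comparing the value of $G_\mu[x-y]$ in Proposition~\ref{prop:stable} with \eqref{e:hook} shows that the scalar is $1$.
\end{proof}

\section{Combinatorial inequalities}

In \S\ref{sec:kostka} we apply the Hodge index inequalities to the Kostka--Macdonald coefficients. In \S\ref{sec:newton} we let the prime vary, and in \S\ref{sec:end} we discuss what remains open.

\subsection{Kostka--Macdonald coefficients}\label{sec:kostka}

For $\xi\in\mathbb{Z}^N$, put $\Kt_{\xi,\mu}=c_\xi(\Ht_\mu)$, as in \eqref{e:coef}.

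\begin{theorem}\label{thm:kostka}
Let $\mu$ be a concave partition of $n$, and let $q,t$ be $n$-generic integer powers of a prime.
\begin{enumerate}
\item For every partition $\kappa$ of $n+2$ with at most $N$ parts, the matrix $\big(\Kt_{\kappa-\ee_i-\ee_j,\mu}(q,t)\big)_{i,j=1}^N$ has at most one positive eigenvalue.
\item Let $\lambda,\lambda^+,\lambda^-$ be partitions of $n$ such that either $\lambda^\pm=\lambda\pm(\ee_i-\ee_j)$ or $(\lambda^\pm)'=\lambda'\pm(\ee_i-\ee_j)$. Then
\[ \Kt_{\lambda,\mu}(q,t)^2\geq\Kt_{\lambda^+,\mu}(q,t)\,\Kt_{\lambda^-,\mu}(q,t). \]
\item For every $N$, the polynomial $\Ht_\mu(x_1,\ldots,x_N;q,t)$ is dually Lorentzian.
\end{enumerate}
\end{theorem}

\begin{proof}
Everything except the second case of (2) follows from Theorems~\ref{thm:main} and \ref{thm:hodge}. That case follows from the first by \eqref{e:omega}, since $(q^{-1},t^{-1})$ is also $n$-generic.
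\end{proof}

By \eqref{e:push} and the proof of Lemma~\ref{lem:generic}, the number $e_\mu\Kt_{\lambda,\mu}(q,t)$ counts, with multiplicity, the points of $W_\lambda$ at which a generic matrix of sections lies in $Z_N$. By (3), the sums of $q^{\mathrm{inv}}t^{\mathrm{maj}}$ over fillings of $\mu$ with a given weight, which are the monomial coefficients of $\Ht_\mu$ \cite{HHL05}, are log-concave in root directions as well.

The inequalities are unchanged if we replace $\Kt_{\lambda,\mu}(q,t)$ by $K_{\lambda,\mu}(q,t^{-1})$. For $q\neq1$ we may then let $t\to\infty$ through powers of $p$. So they also hold for $K_{\lambda,\mu}(q,0)$, the major index generating functions for highest weight tabloids in \cite{AG19}.

\begin{example}
Part (1) says more than part (2). For $n=3$ and $\kappa=(3,1,1)$, let $a,b,c$ be the coefficients of $s_{(3)},s_{(2,1)},s_{(1,1,1)}$. The matrix is
\[ \begin{pmatrix}c&0&b\\0&-a&a\\b&a&0\end{pmatrix}, \]
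with determinant $a(b^2-ac)$. Since $a,c>0$, part (1) gives $b^2\geq ac$. Here the three partitions do not lie on a root line.
\end{example}

\subsection{Newton polygons}\label{sec:newton}

We now regard $\Kt_{\lambda,\mu}$ as an element of $\mathbb{N}[q,t]$ \cite{Hai01}. It is nonzero, because its value at $q=t=1$ is the number of standard tableaux of shape $\lambda$. Its \newword{Newton polygon} $\Newt(\Kt_{\lambda,\mu})$ is the convex hull of its exponents.

\begin{corollary}\label{cor:newton}
For $\mu$ concave and $\lambda,\lambda^+,\lambda^-$ as in Theorem~\ref{thm:kostka}(2), we have
\[ \Newt(\Kt_{\lambda^+,\mu})+\Newt(\Kt_{\lambda^-,\mu})\subseteq2\,\Newt(\Kt_{\lambda,\mu}). \]
\end{corollary}

\begin{proof}
Let $h_\lambda$ be the support function of $\Newt(\Kt_{\lambda,\mu})$. For $(a,b)\in\mathbb{Z}^2$ outside finitely many lines through the origin, the pair $(p^a,p^b)$ is $n$-generic for every prime $p$. As $p\to\infty$, the ratio $\Kt_{\lambda,\mu}(p^a,p^b)/p^{h_\lambda(a,b)}$ tends to a positive constant. So Theorem~\ref{thm:kostka}(2) gives $h_{\lambda^+}(a,b)+h_{\lambda^-}(a,b)\leq2h_\lambda(a,b)$. By homogeneity and continuity, this inequality holds on all of $\mathbb{R}^2$, which is the stated inclusion.
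\end{proof}

\subsection{Concluding remarks}\label{sec:end}

Concavity enters only in Lemma~\ref{lem:avoid}. For every partition $\mu$, Proposition~\ref{prop:stable} produces a symmetric function $G_\mu$ that satisfies the conclusions of Theorem~\ref{thm:hodge}. On one curve in the parameter plane, a different variety treats $\Ht_\mu$ itself for all shapes.

\begin{proposition}\label{prop:curve}
If $q\neq1$ is an integer power of a prime and $t=q^{-1}$, then the conclusions of Theorem~\ref{thm:kostka} hold for every partition $\mu$.
\end{proposition}

\begin{proof}
By \eqref{e:swap}, we may assume that $q<1$. Since $P_\mu(X;q,q)=s_\mu(X)$, the function $\Ht_\mu(X;q,q^{-1})$ is a positive multiple of $s_\mu[X/(1-q)]$. Let $V=\bigoplus_{l=0}^L(\kk^N)^{(q^{-l})}$. For $L$ and $d$ large, the Kempf--Laksov formula \cite{KL74} provides an irreducible $\GL(V)$-stable degeneracy locus in $V^{\oplus d}$ with class $s_\mu$. Restricting to $\GL_N$ and multiplying by $q^{Ln}$ shows that $s_\mu[X_N(1+q+\cdots+q^L)]$ is realizable. Let $L\to\infty$ and apply Theorem~\ref{thm:hodge}. The column case follows from \eqref{e:omega} as before.
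\end{proof}

We do not know whether Theorem~\ref{thm:kostka} holds for all partitions and all real $q,t\geq0$. Nor do we know whether a flagged version of $Z_N$ gives the nonsymmetric Macdonald polynomials the two-parameter positivity sought in \cite{AG19}. Alexandersson \cite{Ale26} has recently disproved a conjectured form of that positivity in terms of Demazure atoms, so the right statement has yet to be found.

\begin{thebibliography}{99}

\bibitem{Ale26} P.~Alexandersson. Counterexamples to flagged LLT and nonsymmetric Macdonald atom positivity. arXiv:2611.16899.

\bibitem{Alu24} P.~Aluffi. Lorentzian polynomials, Segre classes, and adjoint polynomials of convex polyhedral cones. arXiv:2304.02043.

\bibitem{AF24} D.~Anderson and W.~Fulton. \emph{Equivariant cohomology in algebraic geometry}. Cambridge University Press, 2024.

\bibitem{AG19} S.~Assaf and N.~Gonz\'alez. Demazure crystals for specialized nonsymmetric Macdonald polynomials. arXiv preprint, January 2019.

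\bibitem{BH20} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann. of Math. (2)}, 192:821--891, 2020.

\bibitem{CLM24} Y.~Cid-Ruiz, Y.~Li, and J.~Matherne. Log-concavity of polynomials arising from equivariant cohomology. arXiv:2411.17572.

\bibitem{EG98} D.~Edidin and W.~Graham. Equivariant intersection theory. \emph{Invent. Math.}, 131:595--634, 1998.

\bibitem{EG09} T.~Ekedahl and G.~van der Geer. Cycle classes of the E-O stratification on the moduli of abelian varieties. In \emph{Algebra, arithmetic, and geometry, Vol.~I}, Progr. Math. 269. Birkh\"auser, 2009.

\bibitem{FL83} W.~Fulton and R.~Lazarsfeld. Positive polynomials for ample vector bundles. \emph{Ann. of Math. (2)}, 118:35--60, 1983.

\bibitem{GH93} A.~Garsia and M.~Haiman. A graded representation model for Macdonald's polynomials. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 90:3607--3610, 1993.

\bibitem{HHL05} J.~Haglund, M.~Haiman, and N.~Loehr. A combinatorial formula for Macdonald polynomials. \emph{J. Amer. Math. Soc.}, 18:735--761, 2005.

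\bibitem{Hai01} M.~Haiman. Hilbert schemes, polygraphs and the Macdonald positivity conjecture. \emph{J. Amer. Math. Soc.}, 14:941--1006, 2001.

\bibitem{HMMS22} J.~Huh, J.~Matherne, K.~M\'esz\'aros, and A.~St.~Dizier. Logarithmic concavity of Schur and related polynomials. \emph{Trans. Amer. Math. Soc.}, 375:4411--4427, 2022.

\bibitem{Kat79} N.~Katz. Slope filtration of $F$-crystals. \emph{Ast\'erisque}, 63:113--163, 1979.

\bibitem{KL74} G.~Kempf and D.~Laksov. The determinantal formula of Schubert calculus. \emph{Acta Math.}, 132:153--162, 1974.

\bibitem{Liu26} R.~Liu. Deligne--Lusztig varieties, toric orbifolds, and the $q$-Klyachko algebra. arXiv:2603.20924.

\bibitem{Mac95} I.~G. Macdonald. \emph{Symmetric functions and Hall polynomials}. Oxford University Press, second edition, 1995.

\bibitem{Mel20} A.~Mellit. Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers. \emph{Ann. of Math. (2)}, 192:165--228, 2020.

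\bibitem{ND26} K.-H. Nguyen-Dang. Richardson volume models for skew Schur and skew Schur $P/Q$-functions. With an appendix by Z.~Wang. arXiv:2608.10516.

\bibitem{NW26} K.-H. Nguyen-Dang and Z.~Wang. Chern flow and Chern moment algebras. arXiv:2609.02850.

\bibitem{Oor00} F.~Oort. Newton polygons and formal groups: conjectures by Manin and Grothendieck. \emph{Ann. of Math. (2)}, 152:183--206, 2000.

\bibitem{PW07} P.~Pragacz and A.~Weber. Positivity of Schur function expansions of Thom polynomials. \emph{Fund. Math.}, 195:85--95, 2007.

\bibitem{Rim01} R.~Rim\'anyi. Thom polynomials, symmetries and incidences of singularities. \emph{Invent. Math.}, 143:499--521, 2001.

\bibitem{RSW23} J.~Ross, H.~S\"u\ss, and T.~Wannerer. Dually Lorentzian polynomials. arXiv:2304.08399.

\bibitem{SV09} A.~Sergeev and A.~Veselov. Deformed Macdonald--Ruijsenaars operators and super Macdonald polynomials. \emph{Comm. Math. Phys.}, 288:653--675, 2009.

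\bibitem{Ste85} J.~Stembridge. A characterization of supersymmetric polynomials. \emph{J. Algebra}, 95:439--444, 1985.

\bibitem{Zha26} P.~B. Zhang. Normalized skew Schur polynomials are Lorentzian. arXiv:2608.12266.

\end{thebibliography}

\appendix

\section{The varieties for $\mu=(2,1)$ and $\mu=(2,2)$}

For $\mu=(2,1)$ we have $\mathfrak{m}^2=0$, and a matrix over $A$ has the form $B=B_0+B_1\sigma+B_2\tau$. It lies in $O_N$ exactly when $B_0$ has corank one and
\[ \ell B_1v^{(q)}=\ell B_2v^{(t)}=0. \]
Here $\ell$ and $v$ span the left and right kernels of $B_0$, and the powers are taken entrywise. The degrees $q$ and $t$ of these equations in $v$ are the source of the parameters in
\[ \Ht_{(2,1)}=s_{(3)}+(q+t)\,s_{(2,1)}+qt\,s_{(1,1,1)}. \]

For $\mu=(2,2)$, the cell $(1,1)$ is the midpoint of $(2,0)$ and $(0,2)$, and the conclusion of Lemma~\ref{lem:avoid} can fail. Suppose that $q>t$. For $b\neq0$, the matrix
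\[ \begin{pmatrix}\sigma+a\tau&b\\0&\tau+d\sigma\end{pmatrix} \]
is equivalent to $\diag(f,1)$, where
\[ f=(\tau+d\sigma)\,b^{-1}(\sigma+a\tau)=(b^{-t}+d\,a^qb^{-q})\,\sigma\tau. \]
Taking $b=\epsilon^{q+1}$, $a=\epsilon^{q-t}$ and $d=-\epsilon^{q-t}$ makes $f=0$ for every $\epsilon\neq0$. After replacing $\epsilon$ by a high Frobenius power, this is an algebraic curve in $V_2$, and its value at $\epsilon=0$ is $\diag(\sigma,\tau)$. Hence $\diag(\sigma,\tau)\in Z_2$, and so $B_{1,1}\in Z_3$ even though $\sigma\tau\neq0$ in $A$.

\end{document}
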